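\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\nd}{\textup{nd}}
\newcommand{\lk}{\overline{\kappa}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}

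\begin{document}

\title[The Ueno--Kawamata theorem for nef logarithmic cotangent bundles]{The Ueno--Kawamata structure theorem for nef logarithmic cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $(X,D)$ be a projective log smooth pair with nef logarithmic cotangent bundle. Using the abundance theorem, we determine the structure of every normal variety that is finite over $X\setminus D$. After a finite \'etale cover, such a variety carries a proper action of an algebraic torus, and the quotient is an abelian scheme over the base of the logarithmic Iitaka fibration. As an application, we classify the complements $X\setminus D$ of projective minimal pairs with vanishing logarithmic second Chern class.
\end{abstract}

\maketitle

\section{Introduction}

A variety that is finite over an abelian variety is built from an abelian variety and a variety of general type. Ueno proved this for subvarieties, and Kawamata proved the following general form.

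\begin{theorem}[\cite{Uen75,Kaw81}]\label{Theorem:Kawamata}
Let $Z$ be a normal projective variety with a finite morphism to an abelian variety. Then a finite \'etale cover of $Z$ is the product of an abelian variety and a normal variety of general type.
\end{theorem}

There are versions for semi-abelian varieties \cite{Kaw81,Nog81}. The proofs use the group law, and Koll\'ar's birational generalization \cite[Theorem~6.3]{Kol93} uses the fundamental group. The numerical counterpart of the group law is the nefness of the cotangent bundle. Wu--Zheng \cite{WZ02} and Liu \cite{Liu14} treated manifolds of nonpositive bisectional curvature, and H\"oring obtained the following result.

\begin{theorem}[\cite{Hor13}]\label{Theorem:Horing}
Let $X$ be a projective manifold such that $\Omega^1_X$ is nef and $K_X$ is semiample. Then a finite \'etale cover of $X$ is an abelian scheme over a projective manifold with ample canonical bundle.
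\end{theorem}

Theorem~\ref{Theorem:Horing} describes $X$ itself. It does not apply to singular subvarieties or to ramified covers, which are the subject of Theorem~\ref{Theorem:Kawamata}, and it allows no boundary. We show that nefness of the ambient logarithmic cotangent bundle suffices in all these cases. We write $\lk$ for the logarithmic Kodaira dimension of a resolution.

\begin{theorem}\label{Main Theorem}
Let $X$ be a projective manifold and $D$ a reduced simple normal crossing divisor such that $\Omega^1_X(\log D)$ is nef. Let $Z$ be a normal variety with a finite, not necessarily surjective, morphism to $X\setminus D$. Then $\lk(Z)\geq0$, and there are a connected finite \'etale cover $Z'\to Z$ and morphisms
$$Z'\longrightarrow\cA\longrightarrow V$$
of normal quasi-projective varieties with the following properties.
\begin{enumerate}
\item $Z'\to\cA$ is the geometric quotient by a faithful and proper action of a torus $T=(\CC^*)^k$, $k\geq0$.
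\item $\cA\to V$ is an abelian scheme.
\item $Z'\to V$ is a logarithmic Iitaka fibration. In particular $\dim V=\lk(Z)$.
\item If $T$ acts freely, then $V$ is of log general type.
\end{enumerate}
\end{theorem}

The conclusion is biregular, although nothing is assumed about the singularities of $Z$ or the ramification of the morphism. Fundamental groups play no role, and $X\setminus D$ may be simply connected. Finite stabilizers cannot be avoided in general (Example~\ref{Example:stabilizers}). They do not occur in the following two cases.

\begin{corollary}\label{Corollary:smooth}
Let $(X,D)$ be as in Theorem~\ref{Main Theorem}. Then a finite \'etale cover of $X\setminus D$ is a principal $(\CC^*)^k$-bundle over an abelian scheme over a smooth variety $V$ of log general type, and $\dim V$ is the numerical dimension $\nd(K_X+D)$.
\end{corollary}

\begin{corollary}\label{Corollary:compact}
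Let $Z$ be a normal projective variety with a finite morphism to a projective manifold with nef cotangent bundle. Then a finite \'etale cover of $Z$ is an abelian scheme over a normal projective variety of general type.
\end{corollary}

The case $\nd(K_X+D)=0$ of Corollary~\ref{Corollary:smooth} is due to Druel and Lo Bianco \cite{DLB22}. Their theorem is what allows us to identify the general Iitaka fibre. The main work is to show that this fibre cannot degenerate inside $Z$. For this we prove that nearby fibres stay at bounded distance from each other in a complete metric, and then compare two volumes.

Li, Meng, Pang, Qing and Zhou \cite{LMPQZ26} recently proved a logarithmic Bogomolov--Sommese theorem for the numerical dimension. They deduced that a minimal pair has vanishing logarithmic second Chern class exactly when $\Omega^1_X(\log D)$ is nef and $\nd(K_X+D)\leq1$. For $D=0$, Iwai and Matsumura \cite{IM22} had also described the manifolds that occur. We obtain such a description for every $D$.

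\begin{theorem}\label{Theorem:c2}
For a smooth quasi-projective variety $U$, the following are equivalent.
\begin{enumerate}
\item A finite \'etale cover of $U$ has a projective log smooth compactification $(X,D)$ with $K_X+D$ nef and $c_2(\Omega^1_X(\log D))=0$ in $H^{2,2}(X,\mathbb{R})$.
\item A finite \'etale cover of $U$ is a principal $(\CC^*)^k$-bundle over an abelian variety, or over an abelian scheme over a smooth hyperbolic curve.
\end{enumerate}
\end{theorem}

These results have two limitations. They rely, through Theorem~\ref{Theorem:abundance}, on the abundance theorem of \cite{OAI26}, which is at present a preprint. They are also confined to the algebraic category, whereas \cite{LMPQZ26} and \cite{IM22} allow compact K\"ahler manifolds.

Section~\ref{Section:Preliminaries} collects the results that we quote, together with some consequences of nefness. Section~\ref{Section:Proofs} contains the proofs of Theorem~\ref{Main Theorem} and its two corollaries. Theorem~\ref{Theorem:c2} and further applications are proved in Section~\ref{Section:Applications}.

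\section{Preliminaries}\label{Section:Preliminaries}

Varieties are irreducible and defined over $\CC$. In Sections~\ref{Section:Preliminaries} and~\ref{Section:Proofs}, the pair $(X,D)$ is as in Theorem~\ref{Main Theorem}, and
$$U:=X\setminus D,\qquad E:=\Omega^1_X(\log D),\qquad \Theta:=E^*=T_X(-\log D).$$
We fix a smooth Hermitian metric on $\Theta$. It induces a complete Hermitian metric on $U$.

\subsection{Logarithmic Iitaka fibrations and minimal models}

The preprint \cite{OAI26} proves nonvanishing for projective manifolds and abundance for projective log canonical pairs. Together with \cite{Has18} and \cite[Theorem~4.1]{Bir12}, this gives the following statement.

\begin{theorem}\label{Theorem:abundance}
Let $(W,B)$ be a projective log smooth pair with $B$ reduced and $K_W+B$ pseudo-effective. Then some $(K_W+B)$-minimal model program $W\dashrightarrow M$ ends with a $\QQ$-factorial dlt pair $(M,\Delta)$ such that $K_M+\Delta$ is semiample. In particular $\kappa(K_W+B)=\nd(K_W+B)$.
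\end{theorem}

Let $Z$ be a variety with $\lk(Z)\geq0$, and let $Z\dashrightarrow Y$ be its logarithmic Iitaka fibration. By a \emph{general Iitaka fibre} we mean a general fibre over $Y$ of the normalization of the graph. It is normal, it is finite over $Z$, and it has $\lk=0$.

We use the following standard facts. The number $\lk$ is unchanged by finite \'etale covers and by passing to the total space of a principal $(\CC^*)^k$-bundle. It does not decrease under finite surjective covers. The Iitaka fibration is compatible with finite \'etale covers, up to Stein factorization. It contracts the general member of any covering family of subvarieties with $\lk=0$.

We also need two results on logarithmic tangent sheaves.

\begin{theorem}[\cite{Ber21}]\label{Theorem:Bergner}
Let $(M,\Delta)$ be a dlt pair with $\Delta$ reduced. If $T_M(-\log\Delta)$ is locally free, then $(M,\Delta)$ is log smooth.
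\end{theorem}

\begin{theorem}[\cite{DLB22}]\label{Theorem:DLB}
Let $(M,\Delta)$ be a projective log smooth pair such that $T_M(-\log\Delta)$ is numerically flat. Then $(M,\Delta)$ is an analytically locally trivial bundle of smooth toric varieties, with their toric boundaries, over a finite \'etale quotient of an abelian variety.
\end{theorem}

\subsection{Sections of duals of nef bundles}

Nefness is preserved by pullbacks, locally free quotients, extensions, tensor products and exterior powers. The first lemma is essentially \cite[Proposition~1.16]{DPS94}.

\begin{lemma}\label{Lemma:zero}
Let $\mathcal{E}$ be a nef vector bundle on a connected reduced projective scheme. A section of $\mathcal{E}^*$ that vanishes at one point vanishes everywhere.
\end{lemma}

\begin{proof}
Any two points are joined by a chain of curves, so it suffices to consider a smooth projective curve. There, a nonzero section with a zero gives a quotient line bundle of $\mathcal{E}$ of negative degree.
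\end{proof}

\begin{lemma}\label{Lemma:order}
Let $W\to C$ be a projective morphism with connected fibres from a smooth variety onto a smooth curve, and let $t$ be a local parameter at $0\in C$. Let $\mathcal{E}$ be a Hermitian vector bundle on $W$ that is nef on the fibre $W_0$. If $s\neq0$ is a rational section of $\mathcal{E}^*$ that is regular outside $W_0$, then there is $m\in\QQ$ such that
$$|s|\asymp|t|^m\quad\text{uniformly on a neighbourhood of }W_0.$$
\end{lemma}

\begin{proof}
Let $m=a/b$, with $b>0$, be the minimum of $\ord_G(s)/\ord_G(t)$ over the components $G$ of $W_0$. The section $t^{-a}s^{\otimes b}$ is regular near $W_0$ and does not vanish identically on $W_0$. By Lemma~\ref{Lemma:zero}, it has no zero on the compact set $W_0$.
\end{proof}

\subsection{Extension of rational maps}

The next lemma replaces Weil's extension theorem for rational maps to algebraic groups.

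\begin{lemma}\label{Lemma:extension}
Let $(M,\Delta)$ be a quasi-projective log smooth pair. Let $h:M\dashrightarrow X$ be a rational map that sends the generic point of $M$, and that of every prime divisor not contained in $\Delta$, into $U$. Let $\rho:W\to M$ be a projective birational morphism such that $W$ is smooth and $\widetilde h:=h\circ\rho$ is a morphism.
\begin{enumerate}
\item Pullback of forms defines a morphism of bundles $\widetilde h^*E\to\rho^*\Omega^1_M(\log\Delta)$.
\item The map $h$ restricts to a morphism $M\setminus\Delta\to U$.
\item If $\Delta$ is smooth, then $h:M\to X$ is a morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace $W$ by a higher model. Let $\cQ$ be the image of
$$\widetilde h^*E\oplus\rho^*\Omega^1_M(\log\Delta)$$
in the sheaf of rational $1$-forms on $W$. After resolving the corresponding map to a Grassmann bundle, we may assume that $\cQ$ is locally free. It is then nef on the fibres of $\rho$. The inclusion $\rho^*\Omega^1_M(\log\Delta)\subset\cQ$ gives
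$$\det\cQ=\rho^*(K_M+\Delta)+N,\qquad N\geq0.$$
By the hypothesis on $h$, the divisor $N$ is $\rho$-exceptional. It is also $\rho$-nef, so $N=0$ by the negativity lemma \cite[Lemma~3.39]{KM98}. This proves (1).

Over $M\setminus\Delta$, part (1) shows that the pullback of every logarithmic form is holomorphic and vanishes along the fibres of $\rho$. Hence $\widetilde h$ avoids $D$ there and contracts these fibres. This proves (2).

For (3), take local coordinates $(t,u_2,\ldots,u_r)$ on $M$ with $\Delta=\{t=0\}$, and assume that $\rho^{-1}(\Delta)$ has simple normal crossings. For a local function $y$ on $X$, part (1) gives
$$d(y\circ\widetilde h)=a\,\frac{dt}{t}+\sum_j b_j\,du_j$$
with $a$ and $b_j$ holomorphic on an open subset of $W$. The left side has no residues, so $a$ vanishes on every component $G$ of $\rho^{-1}(\Delta)$. Therefore $a\,dt/t$ restricts to zero on $G$, and $y\circ\widetilde h$ is locally constant on the fibres of $G\to M$. Thus $\widetilde h$ contracts all fibres of $\rho$.
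\end{proof}

We shall apply this to the following families. Let $C$ be a smooth curve with an \'etale coordinate $t$. Let $\cA\to C$ be an abelian scheme and $\cP\to\cA$ a principal bundle under a torus $T$, and let $d$ be the relative dimension of $\cP\to C$. A basis of $\Lie T$ and a generator of $\det\Lie(\cA/C)$ determine generators
\begin{equation}\label{Formula:Xi}
\Xi_0\ \text{ of }\wedge^dT_{\cP/C},\qquad \Xi_1:=\Xi_0\wedge\partial_t\ \text{ of }\wedge^{d+1}T_{\cP}.
\end{equation}
They extend to logarithmic multivector fields on the associated $(\PP^1)^k$-bundle over $\cA$. Lemma~\ref{Lemma:extension}(1) therefore gives the following.

\begin{lemma}\label{Lemma:multivectors}
Let $h:\cP\to U$ be a morphism. There is a smooth variety $W$, projective over $C$ with connected fibres and containing $\cP$ as a dense open subset, such that $h$ extends to $W\to X$ and $dh(\Xi_0)$, $dh(\Xi_1)$ extend to regular sections of $h^*\wedge^d\Theta$, $h^*\wedge^{d+1}\Theta$.
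\end{lemma}

\section{Proof of the main results}\label{Section:Proofs}

We first treat logarithmic Kodaira dimension zero, and then one-parameter degenerations.

\begin{proposition}\label{Proposition:kappa zero}
Let $F$ be a normal variety with a finite morphism $h:F\to U$. Then $\lk(F)\geq0$. If $\lk(F)=0$, then $F$ is smooth, $h$ is unramified, and $F$ is an analytically locally trivial $(\CC^*)^k$-bundle over a finite \'etale quotient $B_F$ of an abelian variety.
\end{proposition}

\begin{proof}
Choose a projective log smooth pair $(W,B)$ such that $W\setminus B$ is a resolution of $F$ and $h$ extends to $W\to X$. Then $B$ is the support of $h^*D$. We may assume that the image $\cQ$ of $h^*E\to\Omega^1_W(\log B)$ is locally free. It is nef of rank $\dim F$, and
$$K_W+B=\det\cQ+R,\qquad R\geq0.$$
Hence $\lk(F)\geq0$ by Theorem~\ref{Theorem:abundance}.

Assume $\lk(F)=0$, and let $(M,\Delta)$ be the model given by Theorem~\ref{Theorem:abundance}. Then $K_M+\Delta\sim_\QQ0$. Since $\nd(K_W+B)=0$, the nef class $\det\cQ$ is numerically trivial. So $\cQ$ is numerically flat, and the pushforward of $R$ to $M$ is zero.

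A numerically flat bundle comes from a local system (\cite[Theorem~1.18]{DPS94} and \cite[Section~3]{Sim92}). Since $M$ is klt, we have $\pi_1(W)\cong\pi_1(M)$ by \cite{Tak03}. Thus $\cQ$ descends to a numerically flat bundle on $M$, which agrees with $\Omega^1_M(\log\Delta)$ in codimension one. By Theorems~\ref{Theorem:Bergner} and~\ref{Theorem:DLB}, the pair $(M,\Delta)$ is log smooth and $M\setminus\Delta$ has the required bundle structure.

It remains to identify $M\setminus\Delta$ with $F$. The map $W\dashrightarrow M$ extracts no divisor, so Lemma~\ref{Lemma:extension} applies to $M\dashrightarrow X$. Take a common resolution with morphisms $p$, $q$, $\widetilde h$ to $W$, $M$, $X$. The image of $\widetilde h^*E$ is $p^*\cQ\subset q^*\Omega^1_M(\log\Delta)$. Both bundles have numerically trivial determinant, so they are equal. Hence $M\setminus\Delta\to U$ is unramified.

Comparing the divisors along which local sections of these two bundles have poles, we also get $q^{-1}(\Delta)=\widetilde h^{-1}(D)$. So $M\setminus\Delta\to U$ is proper, and therefore finite. Now $M\setminus\Delta$ and $F$ are normal, finite over $U$ and birational over $U$, so they are isomorphic.
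\end{proof}

\begin{remark}\label{Remark:orbits}
The variety $B_F$ contains no rational curve. Hence $F\to B_F$ is canonical, and $k=k(F)$ is the largest dimension of the image of a morphism from a torus to $F$. In particular, $k(F)$ is unchanged by finite \'etale covers.

Suppose that a torus $T$ of dimension $k(F)$ acts on $F$ with finite stabilizers. Then every fibre $F_b$ is a single orbit. Its stabilizer is determined by the map $H_1(T,\ZZ)\to H_1(F_b,\ZZ)$, so it is a subgroup $\mu$ independent of $b$. Thus $F\to B_F$ is a principal $T/\mu$-bundle.
\end{remark}

\begin{proposition}\label{Proposition:no degeneration}
Let $g:Z\to U$ be finite, and let a torus $T$ act properly on $Z$. Let $C$ be a smooth curve, $0\in C$ and $C^*:=C\setminus\{0\}$. Let $\cA^*\to C^*$ be an abelian scheme, $\cP^*\to\cA^*$ a principal $T$-bundle, and $\varphi:\cP^*\to Z$ an equivariant morphism that is finite on the fibres over $C^*$. Assume that there is a section $x:C^*\to\cP^*$ such that $\varphi\circ x$ extends to a morphism $C\to Z$.

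Then, after a finite base change and near $0$, these data extend to an abelian scheme $\cA\to C$, a principal $T$-bundle $\cP\to\cA$ and an equivariant morphism $\varphi:\cP\to Z$. Moreover, $g\circ\varphi$ is finite and unramified on the fibre over $0$.
\end{proposition}

\begin{proof}
Put $h:=g\circ\varphi$, and write $P_t\to A_t$ for the fibres. Since the action is proper and the $A_t$ are compact, the map $\cP^*\to U\times C^*$ is proper.

After a base change, $\cA^*$ extends to a semi-abelian scheme over $C$. Let $r$ be the toric rank of its special fibre. We use a generator of the determinant of its Lie algebra to define $\Xi_0$ and $\Xi_1$ in \eqref{Formula:Xi}. Then $\Xi_0$ defines a measure on $P_t$ and a Haar measure on $A_t$. The period matrix is a holomorphic matrix plus $\frac{\log t}{2\pi\sqrt{-1}}$ times a semipositive matrix of rank $r$. This gives the standard estimate
\begin{equation}\label{Formula:Haar}
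\vol(A_t)\asymp\bigl|\log|t|\bigr|^r.
\end{equation}
By Lemmas~\ref{Lemma:multivectors} and~\ref{Lemma:order}, there is $m\in\QQ$ such that
\begin{equation}\label{Formula:Jacobian}
|dh(\Xi_0)|\asymp|t|^m\quad\text{uniformly on }P_t.
\end{equation}
Likewise, either $dh(\Xi_1)=0$, or $|dh(\Xi_1)|\asymp|t|^{m'}$ uniformly for some $m'$.

By \eqref{Formula:Jacobian}, $h$ is an immersion on $P_t$ for small $t\neq0$. Let $\eta$ be the smooth lift of $\partial_t$ to $\cP^*$ that is orthogonal to the fibres for the pullback of the metric of $U$. Then
$$|dh(\eta)|=\frac{|dh(\Xi_1)|}{|dh(\Xi_0)|}.$$
At the point $x(t)$, this quotient is at most $|(h\circ x)'(t)|$. The latter is bounded, because $h\circ x$ extends to $C\to U$. Since both estimates are uniform on the fibres, $|dh(\eta)|$ is bounded on all $P_t$ with $t$ small.

Fix a small $t_0>0$ and let $t\in(0,t_0]$. The metric on $U$ is complete and $\cP^*\to U\times C^*$ is proper. So the flow of the real vector field $\eta+\overline\eta$ defines diffeomorphisms $\Phi_t:P_{t_0}\to P_t$, which move the images of points in $U$ by a bounded distance.

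Let $S_t\subset P_t$ be the compact $(S^1)^k$-subbundle given by a smooth reduction of the structure group of $\cP^*$. The cycle $\Phi_t(S_{t_0})$ is homologous to $S_t$. It therefore has intersection number $\pm1$ with every orbit of $(\mathbb{R}_{>0})^k\subset T$ in $P_t$. We conclude that there is a compact set $K\subset Z$, independent of $t$, such that every $T$-orbit in $P_t$ meets $\varphi^{-1}(K)$. We enlarge $K$ so that it contains the preimage under $g$ of a closed ball around $(h\circ x)(0)$.

Let $Q$ be a compact neighbourhood of $1$ in $T$, and put $P'_t:=P_t\cap\varphi^{-1}(Q\cdot K)$. For $z\in K$, the set $\{\tau\in T\mid\tau z\in Q\cdot K\}$ contains $Q$. By properness, it lies in a fixed compact subset of $T$. Hence the measure of $P'_t$ is comparable to $\vol(A_t)$. By \eqref{Formula:Haar} and \eqref{Formula:Jacobian}, the volume of $P'_t$ for the induced metric is comparable to
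$$t^{2m}|\log t|^r.$$
This volume is bounded above, because the cycles $h_*[P_t]$ have bounded degree in $X$, and on $g(Q\cdot K)$ our metric is comparable to a K\"ahler metric of $X$. It is bounded below by Lelong's inequality, applied in the ball chosen above. Therefore $m=0$ and $r=0$.

Thus $\cA^*$ extends to an abelian scheme $\cA$. The line bundles defining $\cP^*$ extend to the smooth variety $\cA$. After twisting them by multiples of $A_0$, we get an extension $\cP$ to which the section $x$ extends.

By Lemma~\ref{Lemma:extension}(3) with $\Delta=P_0$, the map $h$ extends to $\cP\to X$. The divisor $h^{-1}(D)$ is contained in the irreducible divisor $P_0$ and misses $x(0)$, so it is empty. Since $g$ is finite and $\cP$ is normal, $\varphi$ extends too. As $m=0$, the map $h|_{P_0}$ is unramified. It is also proper, hence finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main Theorem}]
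Let $g:Z\to U$ be the given morphism. Extend it to a finite morphism $g:\overline Z\to X$, where $\overline Z$ is normal and projective and $Z=g^{-1}(U)$. By Proposition~\ref{Proposition:kappa zero}, we have $\lk(Z)\geq0$. Let $Z\dashrightarrow Y$ be the logarithmic Iitaka fibration.

\medskip
\noindent\textbf{Step 1: a torus acts on an \'etale cover.}

Proposition~\ref{Proposition:kappa zero} applies to the general Iitaka fibre $F$ and, by the Lefschetz principle, to the geometric generic fibre. The canonical maps $F\to B_F$ fit together. So there are a birational morphism $Z^\circ\to Z$ and a fibration $Z^\circ\to Y_1$ whose fibres are isomorphic to $(\CC^*)^k$.

The generic fibre of $Z^\circ\to Y_1$ is a torsor under a torus over $\CC(Y_1)$. Let $\Gamma\subset GL_k(\ZZ)$ be the Galois group of the splitting field of this torus. Let $\overline Z^\sharp$ be the normalization of $\overline Z$ in the corresponding extension of $\CC(Z)$, and write $g$ also for its morphism to $X$. The torus $T=(\CC^*)^k$ acts rationally and generically freely on $\overline Z^\sharp$. Each $\xi\in\Lie T$ thus defines a rational vector field and a rational section $s_\xi:=dg(\xi)$ of $g^*\Theta$.

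After a further finite extension of $\CC(Y_1)$, the torsor is trivial. Hence $\overline Z^\sharp$ is rationally dominated by a projective log smooth pair
$$(M_1,\Delta_1)\times(\PP^1,0+\infty)^k$$
whose interior maps to $U$, and on which $\xi$ is a logarithmic vector field. By Lemma~\ref{Lemma:extension}(1) and the normality of $\overline Z^\sharp$, the section $s_\xi$ is regular. By Lemma~\ref{Lemma:zero}, it has no zero when $\xi\neq0$.

If $\gamma\in\Gamma$ fixes a point $z$, then $s_{\gamma\xi}(z)=s_\xi(z)$ in $\Theta_{g(z)}$ for all $\xi$. This forces $\gamma\xi=\xi$, that is, $\gamma=1$. So $\overline Z^\sharp\to\overline Z$ is \'etale, and we replace $\overline Z$ by $\overline Z^\sharp$.

Let $\xi$ generate a one-parameter subgroup of $T$. We claim that $\xi$ is regular on $\overline Z$. Suppose that it has a pole of order $a\geq1$ along a prime divisor $G=\{y=0\}$. Then $y^a\xi$ is nonzero at a general point of $G$, and it is killed there by $dg$. Since $g|_G$ is generically an immersion, $y^a\xi$ is transverse to $G$. Its integral curves through $G$ fill an open set, so one of them is a branch of the closure of a general orbit. On the normalization $\PP^1$ of this orbit closure, $\xi$ is holomorphic. This contradicts $a\geq1$.

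As $\overline Z$ is normal and compact, these vector fields integrate to a regular action of $T$. The action preserves $Z$, because the $s_\xi$ are logarithmic. Its stabilizers on $Z$ are finite, because the $s_\xi$ have no zeros.

\medskip
\noindent\textbf{Step 2: the action is proper.}

Choose an equivariant embedding $\overline Z\subset\PP^N$ with diagonal action. For a nontrivial one-parameter subgroup $\lambda$, with generator $\xi$, let $\mu(z,\lambda)$ be the least weight of a nonzero coordinate of $z$. We show that
\begin{equation}\label{Formula:source}
\mu(z,\lambda)=\min_{z'\in\overline Z}\mu(z',\lambda)\quad\text{for every }z\in Z.
\end{equation}

Let $p:=\lim_{w\to0}\lambda(w)z$, and let $D_i=\{y_i=0\}$, $i\in I$, be the components of $D$ through $g(p)$. Since $p$ is fixed,
$$s_\xi(p)=\sum_{i\in I}a_i\,y_i\partial_{y_i}.$$
Here $a_i$ is the order of vanishing of $y_i(g(\lambda(w)z))$ at $w=0$, so $a_i>0$.

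Suppose that \eqref{Formula:source} fails. Group the coordinates as $(x_-,x_0,x_+)$, according to whether the weight is smaller than, equal to or larger than $\mu(z,\lambda)$. There are points $p_j\to p$ in $\overline Z$ with $x_-(p_j)\neq0$. Rescale the action so that it fixes $x_0$, and choose $w_j\in(0,1]$ with $\|x_-(\lambda(w_j)p_j)\|=1$. A limit $p'$ of the points $\lambda(w_j)p_j$ is not fixed, and $\lim_{w\to\infty}\lambda(w)p'=p$.

Let $c:\PP^1\to\overline Z$ parametrize the orbit closure of $p'$. If $y_i\circ g\circ c$ were not identically zero, then $a_i$ would be minus its order of vanishing at $w=\infty$, which is impossible. Hence $g\circ c$ maps into $\bigcap_{i\in I}D_i$. On this intersection, each $y_i\partial_{y_i}$ is a global section of $\Theta$ that maps to zero in $T_X$. The section $s_\xi-\sum a_iy_i\partial_{y_i}$ of $c^*g^*\Theta$ vanishes at $\infty$, so it vanishes identically by Lemma~\ref{Lemma:zero}. Thus $g\circ c$ is constant, which contradicts the finiteness of $g$. This proves \eqref{Formula:source}.

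Consequently all points of $Z$ have the same weight polytope. It has full dimension, since the stabilizers are finite. After taking a power of $\mathcal{O}(1)$ and twisting by a character, we may assume that the origin is in its interior. Then every point of $Z$ is stable. By \cite{MFK94}, the action on $Z$ is proper, and there is a normal quasi-projective geometric quotient
$$Z_1:=Z/T.$$

\medskip
\noindent\textbf{Step 3: an abelian scheme that is proper over $Z_1$.}

By Remark~\ref{Remark:orbits}, a general Iitaka fibre $F$ of $Z$ is a principal $T$-bundle over $B_F$. By Bieberbach's theorem, $B_F$ has a unique minimal Galois \'etale cover by an abelian variety $A$.

Fix an ample line bundle $L$ on $Z_1$. Its pullback to $A$ is ample. Choose the origin of $A$ so that this pullback is symmetric. There are finitely many such origins, and they differ by torsion points. Choose also a level $3$ structure.

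Consider the fine moduli scheme of polarized abelian varieties of this type with level $3$ structure \cite{MFK94}. Let $\mathcal{M}$ be the scheme of morphisms from the fibres of its universal family to $Z_1$. It is a disjoint union of quasi-projective schemes. Our choices, made for the geometric generic Iitaka fibre, define a point of $\mathcal{M}$. Let $V$ be the normalization of its closure. We obtain an abelian scheme and a dominant, generically finite morphism
$$\cA\longrightarrow V,\qquad\pi:\cA\longrightarrow Z_1,$$
with $\dim V=\dim Y$. For every $v\in V$, the bundle $\pi^*L|_{\cA_v}$ is symmetric and induces the polarization. In particular, $\pi$ is finite on $\cA_v$.

We check that $\pi$ is proper by the valuative criterion. It suffices to consider punctured curves $C^*\to\cA$ lying over the open subset of $V$ that parametrizes general Iitaka fibres. Assume that the image of $C^*$ in $Z_1$ has a limit. Pull back the bundles $F\to B_F$ to get $\cP^*\to\cA^*\to C^*$ and $\varphi:\cP^*\to Z$.

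After a finite base change, the curve $C\to Z_1$ lifts to $Z$, and its restriction to $C^*$ lifts further to a section of $\cP^*$. By Proposition~\ref{Proposition:no degeneration}, the abelian scheme and its morphism to $Z_1$ extend over $C$. So do the polarization and the level structure. Hence $C^*\to V$ extends, and then $C^*\to\cA$ extends. Thus $\pi$ is proper.

Every $v\in V$ is the limit of such a curve. So $\pi|_{\cA_v}$ lifts to an equivariant morphism $P_v\to Z$, where $P_v$ is a principal $T$-bundle over $\cA_v$ and $P_v\to U$ is finite and unramified. Let $F_v$ be the normalization of the image of $P_v$ in $Z$. Then $0\leq\lk(F_v)\leq\lk(P_v)=0$. By Proposition~\ref{Proposition:kappa zero}, $F_v$ is smooth, and so $P_v\to F_v$ is \'etale.

By Remark~\ref{Remark:orbits}, $F_v\to B_v:=B_{F_v}$ is a principal bundle under a quotient of $T$ by a finite group. Hence $B_v$ is the normalization of $\pi(\cA_v)$. Both $\cA_v$ and $B_v$ have torsion canonical bundle, so
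\begin{equation}\label{Formula:etale fibres}
\cA_v\longrightarrow B_v\quad\text{is \'etale for every }v\in V.
\end{equation}

\medskip
\noindent\textbf{Step 4: the morphism $\pi$ is finite.}

Suppose that $\pi$ contracts a curve $C\subset\cA$ to a point $z_1$. Then $C\to V$ is not constant. By \eqref{Formula:etale fibres}, only countably many points $v$ give the same image $\pi(\cA_v)$. Indeed, $B_v$ has countably many \'etale covers, and each of them has finitely many admissible origins and level structures. So the varieties $\pi(\cA_v)$ move as $v$ runs through the image of $C$.

Over a dense smooth open subset of $C$, the principal bundles $\cA_v\times_{B_v}F_v$ form a family $\cP$, namely the normalization of $(\cA\times_VC)\times_{Z_1}Z$. The morphism $h:\cP\to U$ is generically finite, so $dh(\Xi_1)\neq0$.

On the other hand, fix $z\in Z$ over $z_1$. After a finite base change, $\cP$ has a section that is mapped constantly to $z$. Thus $dh(\Xi_1)$ vanishes at one point of every fibre. By Lemmas~\ref{Lemma:multivectors} and~\ref{Lemma:zero}, it vanishes identically. This contradiction shows that $\pi$ is finite.

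\medskip
\noindent\textbf{Step 5: the morphism $\pi$ is \'etale.}

Both $\cA$ and $Z_1$ are normal. Suppose that $\pi$ is not \'etale at $a\in\cA_v$. Then its local degree at $a$ is at least two. So there are two distinct holomorphic arcs $a_1(t)$, $a_2(t)$ with
$$a_1(0)=a_2(0)=a,\qquad\pi(a_1(t))=\pi(a_2(t)).$$
For $t\neq0$, we may take them in any prescribed dense Zariski open subset. Let $v_1(t)$, $v_2(t)$ be their images in $V$.

For $t\neq0$, the varieties $\cA_{v_1(t)}$ and $\cA_{v_2(t)}$ are minimal abelian covers of the same $B_F$, and $a_1(t)$, $a_2(t)$ have the same image in $B_F$. Hence there is a unique isomorphism of varieties
$$\gamma_t:\cA_{v_1(t)}\longrightarrow\cA_{v_2(t)}$$
over $B_F$ with $\gamma_t(a_1(t))=a_2(t)$. It is affine and depends holomorphically on $t$. Both families are smooth over the whole disc, so $\gamma_t$ induces a constant isomorphism of lattices. It therefore extends to $t=0$.

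The automorphism $\gamma_0$ of $\cA_v$ satisfies $\pi\circ\gamma_0=\pi$ and fixes $a$. By \eqref{Formula:etale fibres}, it is the identity. Thus $\gamma_t$ is the identity on lattices. Since $\gamma_t$ preserves $\pi^*L$, it sends the origin to a torsion point of bounded order. This point tends to $0$ with $t$, so it is $0$.

Hence $\gamma_t$ respects the origins, the polarizations, the level structures and the morphisms to $Z_1$. As $V\to\mathcal{M}$ is generically injective, we get $v_1(t)=v_2(t)$ and $\gamma_t=\mathrm{id}$. So $a_1=a_2$, a contradiction.

Now $Z':=Z\times_{Z_1}\cA$ is a connected finite \'etale cover of $Z$, and it satisfies (1), (2) and (3).

\medskip
\noindent\textbf{Step 6: the base in the case of a free action.}

Assume that $T$ acts freely on $Z'$. Let $W\subset Z'$ be the preimage of the zero section of $\cA$. It is a principal $T$-bundle over $V$, so it is normal, and it is finite over $U$.

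Let $F$ be a general Iitaka fibre of $W$. It is $T$-invariant. Put $G:=F/T$, so that $G\to V$ is finite and $\lk(G)=0$. By Proposition~\ref{Proposition:kappa zero}, the universal cover of $F$ is an affine space. Liouville's theorem then shows that the period map of $\cA\times_VG\to G$ is constant. So this abelian scheme becomes a product after a finite \'etale cover, and $\lk(Z'\times_VG)=0$.

The images of the varieties $Z'\times_VG$ cover a dense subset of $Z'$. They are therefore contracted by the Iitaka fibration $Z'\to V$, and $G$ is a point. Hence $\lk(V)=\lk(W)=\dim V$, which proves (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:smooth}]
Apply Theorem~\ref{Main Theorem} to $Z=U$. The cover in Step 1 is \'etale over $X$, so we may assume that $T$ acts faithfully on $(X,D)$. We show that the action on $U$ is free.

Let $z\in U$, and let $\lambda$ be a general one-parameter subgroup. Let $c:\PP^1\to X$ extend $w\mapsto\lambda(w)z$. By \eqref{Formula:source} for $\lambda$ and $\lambda^{-1}$, the weights of $\lambda$ on $\Theta_{c(0)}$ are nonnegative, and those on $\Theta_{c(\infty)}$ are nonpositive. The difference of the two sums of weights is $\deg c^*\Theta\leq0$. So all these weights vanish. As $\lambda$ is general, $T$ acts trivially on $\Theta_{c(0)}$.

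The finite stabilizer of $z$ fixes $c(\PP^1)$ pointwise, and its representations on the fibres of $c^*\Theta$ are all isomorphic. Hence it acts trivially on $T_zX$, and so it is trivial.

Thus $Z'\to\cA$ is a principal bundle, and $V$ is smooth and of log general type. Finally, $\dim V=\lk(U)=\nd(K_X+D)$ by Theorem~\ref{Theorem:abundance}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:compact}]
A torus that acts properly on a projective variety is trivial. So $Z'=\cA$, and Theorem~\ref{Main Theorem}(4) applies.
\end{proof}

\section{Applications}\label{Section:Applications}

Lang and Vojta predicted that varieties not of log general type are accounted for by images of algebraic groups. For pairs with nef logarithmic cotangent bundle, we obtain the following form of this prediction.

\begin{corollary}
Let $(X,D)$ be as in Theorem~\ref{Main Theorem}, and let $Z\subset X\setminus D$ be a closed subvariety that is not of log general type. Then every point of $Z$ lies on the image of a nonconstant morphism from $\CC^*$ or from an abelian variety to $Z$. In particular, all closed subvarieties of $X\setminus D$ are of log general type if and only if every morphism from $\CC^*$ or from an abelian variety to $X\setminus D$ is constant.
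\end{corollary}

\begin{proof}
Apply Theorem~\ref{Main Theorem} to the normalization of $Z$. If $T$ is nontrivial, use its orbits. Otherwise use the fibres of $\cA\to V$, which have positive dimension. Conversely, the closure of a nonconstant image of $\CC^*$ or of an abelian variety is never of log general type.
\end{proof}

By \cite{LMPQZ26}, a pseudo-effective line bundle $L\subset\Omega^p_X(\log D)$ has $\nd(L)\leq p$. We can now determine the largest degree in which equality occurs.

\begin{proposition}
Let $(X,D)$ be as in Theorem~\ref{Main Theorem}, and put $\nu:=\nd(K_X+D)$. There is a line bundle $L\subset\Omega^\nu_X(\log D)$ with $\kappa(L)=\nd(L)=\nu$. For $p>\nu$, every pseudo-effective line bundle $L\subset\Omega^p_X(\log D)$ has $\nd(L)<p$.
\end{proposition}

\begin{proof}
Let $L\subset\Omega^\nu_X(\log D)$ be the saturated line bundle defined by the Iitaka fibration. Take $U'\to V$ as in Corollary~\ref{Corollary:smooth}, and let $X'$ be the normalization of $X$ in $U'$. The finite morphism $X'\to X$ is log \'etale in codimension one. So the logarithmic pluricanonical forms of $V$ give sections of powers of the pullback of $L$ to $X'$. Hence $\kappa(L)\geq\nu$, while $\kappa(L)\leq\nd(L)\leq\nu$ by \cite{LMPQZ26}.

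Now let $L\subset\Omega^p_X(\log D)$ be pseudo-effective. The quotient has pseudo-effective determinant, since $\Omega^p_X(\log D)$ is nef. So $N(K_X+D)-L$ is pseudo-effective for some $N>0$, and $\nd(L)\leq\nu$.
\end{proof}

We turn to the second Chern class.

\begin{proof}[Proof of Theorem~\ref{Theorem:c2}]
Assume (1). By \cite[Theorem~4.3]{LMPQZ26}, the bundle $\Omega^1_X(\log D)$ is nef and $\nd(K_X+D)\leq1$. In Corollary~\ref{Corollary:smooth}, the base $V$ is then a point or a smooth curve of log general type. This is (2).

Assume (2), with $\cP\to\cA\to V$. Suppose first that $V$ is a curve, and let $(\overline V,\Sigma)$ be its smooth compactification. After a finite \'etale base change, $\cA$ has semi-abelian reduction. Mumford's construction (\cite[Chapter~VI]{FC90} and \cite{Kun98}) gives a projective log smooth compactification of $\cA$ that is log smooth over $(\overline V,\Sigma)$. Its relative logarithmic cotangent bundle is the pullback of the Hodge bundle, which is nef.

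Extend the line bundles that define $\cP$ to this compactification, and let $(X,D)$ be the associated $(\PP^1)^k$-bundle with its boundary. Then $\Omega^1_X(\log D)$ has a filtration with three graded pieces: the pullback of $K_{\overline V}+\Sigma$, the pullback of the Hodge bundle, and $\mathcal{O}_X^{\oplus k}$. All three are nef and come from a curve. Hence $K_X+D$ is nef and $c_2(\Omega^1_X(\log D))=0$. If $V$ is a point, the same construction gives an extension of trivial bundles.
\end{proof}

\begin{example}\label{Example:stabilizers}
Let $S$ be a projective manifold with nef cotangent bundle, and let $N$ be a line bundle on $S$. Let $X=\PP(\mathcal{O}_S\oplus N)$, and let $D$ be the union of the two natural sections. Then $\Omega^1_X(\log D)$ is an extension of $\mathcal{O}_X$ by the pullback of $\Omega^1_S$, so it is nef. If $S$ is an abelian variety and $N$ is ample, then $\lk(X\setminus D)=0$, but no finite \'etale cover of $X\setminus D$ is semi-abelian. So the fibres in Theorem~\ref{Main Theorem} need not be groups.

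Now let $S$ be a complete intersection surface with ample cotangent bundle \cite{BD18,Xie18}, and take $N=\mathcal{O}_S(1)$. A smooth hyperplane section $H$ defines a fibrewise linear function $s$ on $X\setminus D$. Consider the smooth double cover
$$Z:=\{y^2=s\}\longrightarrow X\setminus D.$$
We have $Z\setminus\{y=0\}\cong(S\setminus H)\times\CC^*$. The surface $S$ is simply connected and the class of $H$ is primitive, so $S\setminus H$ is simply connected by \cite{Nor83}. Hence $Z$ is simply connected. Its Iitaka fibres are the orbits of a faithful action of $\CC^*$, with stabilizers of order two along $\{y=0\}$. Thus the action in Theorem~\ref{Main Theorem} cannot always be made free.
\end{example}

\end{document}
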